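# A short proof of acyclicity for face posets of torus actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayzenberg, Masuda and Solomadin proved that the rank-$r$ skeleton of the face poset of an equivariantly formal, $j$-independent torus action is $\min(r-1,j+1)$-acyclic. We give a short proof based on one complex of free modules and one explicit chain homotopy. The proof also shows that independence is irrelevant: the skeleton is always $(r-1)$-acyclic.

## 1. Statement and earlier work

Let a compact torus $T$ act smoothly on a closed connected manifold $X$. A *face* is a connected component of the fixed set $X^K$ of a subtorus $K\subseteq T$. Faces are closed invariant submanifolds. Under inclusion they form a finite poset $S=S(X)$ with greatest element $X$.

For a connected invariant submanifold $F$, let $T_F$ be the largest subtorus fixing $F$ pointwise. Put
$$\operatorname{rk}F=\dim T/T_F,\qquad S_r=\{F\in S:\operatorname{rk}F\le r\},\qquad S_{<F}=\{G\in S:G\subsetneq F\}.$$
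A face $F$ is a component of $X^{T_F}$, so rank is strictly increasing on $S$. The dimension and cohomology of a poset are those of its order complex. A poset is *$m$-acyclic* if its reduced cohomology vanishes in degrees $\le m$.

The action is *$j$-independent* if, at each fixed point, any $j$ or fewer tangent weights are linearly independent. When $X^T$ is finite and nonempty, *equivariant formality* over a coefficient ring $R$ amounts to $H^{\rm odd}(X;R)=0$; see [AMS, §1]. The main theorem of [AMS], with its standing conventions written out, is the following.

**Theorem (Ayzenberg–Masuda–Solomadin [AMS, Theorem 1]).** *Let $X$ be orientable, with $X^T$ finite and nonempty. Take coefficients in $\mathbb Q$ or, if all stabilizers are connected, in $\mathbb Z$ or any field. If the action is equivariantly formal and $j$-independent, then:*

1. *$S_r$ is $\min(\dim S_r-1,\,j+1)$-acyclic for every $r>0$;*
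2. *$S_{<F}$ is $\min(\dim S_{<F}-1,\,j+1)$-acyclic for every face $F$.*

The proof in [AMS] goes through the orbit space $X/T$. It uses:

- the exact sequence of Atiyah, Bredon and Franz–Puppe [At, B2, FP];
- the Masuda–Panov theorem that orbit spaces in complexity zero are homology cells [MP];
- the vanishing results of Ayzenberg and Masuda for orbit spaces [AM];
- the spectral sequence of the orbit filtration;
- a comparison of homotopy colimits, using equivariant cell structures and a second spectral sequence.

I know of no other proof of the theorem. The recent papers [GS1, GS2] build on the same orbit-space results. In particular, [GS2] generalizes the application to face rings given in [AMS], which we do not discuss.

### What is new

We prove a stronger statement without any of these five ingredients.

**Theorem A.** *Let $\Bbbk$ be a field with $H^{\rm odd}(X;\Bbbk)=0$. If $\operatorname{char}\Bbbk>0$, assume that all stabilizers are connected. Then, over $\Bbbk$:*

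1. *$S_r$ is $(r-1)$-acyclic for every $r\ge0$;*
2. *$S_{<F}$ is $(\operatorname{rk}F-2)$-acyclic for every face $F$.*

*Both conclusions hold over $\mathbb Z$ if $X$ is orientable, $H^{\rm odd}(X;\mathbb Z)=0$, and all stabilizers are connected.*

Since $\dim S_r\le r$ and $\dim S_{<F}\le\operatorname{rk}F-1$, this contains the theorem of [AMS]. There is no condition on the weights, no cutoff at $j+1$, and the fixed points need not be isolated.

The range is optimal. For the standard action of $T^k$ on $\mathbb{CP}^k$, the poset $S_r$ is the face poset of the $r$-skeleton of a $k$-simplex, so $\widetilde H^r(S_r)\ne0$ for $r<k$. In contrast with face posets, orbit spaces of equivariantly formal actions can have arbitrary homology in degrees $\ge3$ [AC].

The idea is to put the coefficients $H_T^*(F)$ on the poset. This gives a complex of free $H^*(BT)$-modules whose degree-zero part is the ordinary cochain complex of $(S,S_r)$. After localization at a prime of height $\le r$, passing to fixed sets pushes $S$ into $S_r$ and contracts the complex. A complex of free modules with this property has no cohomology in degrees $\le r$.

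The combination of localization and depth goes back to Atiyah, Bredon and Chang–Skjelbred [At, B2, CS]. Reading the cohomology of a poset from the degree-zero part of a diagram of graded rings is familiar from the theory of face rings; compare [Y].

## 2. Three standard lemmas

In this section $X$ and $\Bbbk$ are as in Theorem A. Cohomology has coefficients in $\Bbbk$, and $A=H^*(BT)$ is a polynomial ring. A character $\lambda\in\operatorname{Hom}(T,S^1)=H^2(BT;\mathbb Z)$ gives a linear form $e(\lambda)\in A$.

We use the following textbook facts about a closed smooth $T$-manifold $Y$.

**(F1)** Only finitely many stabilizers occur. If $Y$ is connected, the kernel of the action is the stabilizer of some point. [B1, Ch. IV]

**(F2)** For a subtorus $K$, we have $\chi(Y^K)=\chi(Y)$ and $\dim H^*(Y^K)\le\dim H^*(Y)$. [B1, Ch. III]

In characteristic $p$ the inequality is the Smith–Floyd inequality for a finite $p$-subgroup of $K$ with the same fixed set as $K$. Such a subgroup exists by (F1). Characteristic zero follows by taking $p$ large.

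**(F3)** (Localization.) Let $K$ be a closed subgroup. The restriction $H_T^*(Y)\to H_T^*(Y^K)$ becomes an isomorphism after inverting $e(\lambda)$ for all characters $\lambda$ nontrivial on $K$. [tD, §III.3]

We recall the reason. If $y\notin Y^K$, some character $\lambda$ is trivial on the stabilizer of $y$ but not on $K$, and $e(\lambda)$ vanishes on a tube around the orbit of $y$. Finitely many tubes cover the complement of an invariant tubular neighbourhood of $Y^K$. Hence a product of such classes annihilates $H_T^*(Y,Y^K)$.

The three lemmas below are standard. The first is essentially [MP, Lemma 2.2], and the third is a form of the Peskine–Szpiro acyclicity lemma [PS]. We prove all three.

**Lemma 1.** *Every face $F$ has $H^{\rm odd}(F)=0$, and $H_T^*(F)$ is a finitely generated free $A$-module.*

*Proof.* For a subtorus $K$, (F2) gives
$$\dim H^*(X^K)\le\dim H^*(X)=\chi(X)=\chi(X^K).$$
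So $X^K$ has no odd cohomology, and neither does any component $F$. The Serre spectral sequence of $ET\times_TF\to BT$ then collapses by parity, and $H_T^*(F)\cong A\otimes H^*(F)$ as an $A$-module. ∎

**Lemma 2.** *For each prime ideal $\mathfrak p\subset A$ there is a closed subgroup $K\subseteq T$ such that, for every face $F$:*

(a) *the restriction $H_T^*(F)_{\mathfrak p}\to H_T^*(F^K)_{\mathfrak p}$ is an isomorphism;*

(b) *every component $G$ of $F^K$ is a face of rank at most $\operatorname{ht}\mathfrak p$.*

*Proof.* Let $L$ be the group of characters $\lambda$ with $e(\lambda)\in\mathfrak p$, and put $K=\bigcap_{\lambda\in L}\ker\lambda$. By Pontryagin duality, $L$ consists of exactly the characters trivial on $K$. So (a) follows from (F3).

For (b), note that $G$ is a component of $X^{KT_F}$. We have $KT_F\subseteq T_G$ in each of the two cases:

- If $\operatorname{char}\Bbbk=0$, then $L$ is saturated. So $K$ is connected, and $KT_F$ is a subtorus fixing $G$.
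- If all stabilizers are connected, the kernel of the action on $G$ is connected by (F1). It therefore equals $T_G$.

Thus $G\subseteq X^{T_G}\subseteq X^{KT_F}$. Hence $G$ is a component of $X^{T_G}$, that is, a face.

The characters trivial on $T_G$ lie in $L$, and they form a direct summand of rank $\operatorname{rk}G$ in the character lattice. So $\mathfrak p$ contains $\operatorname{rk}G$ linearly independent linear forms, and $\operatorname{rk}G\le\operatorname{ht}\mathfrak p$. ∎

**Lemma 3.** *Let $C=(0\to C^0\to C^1\to\cdots)$ be a complex of finitely generated free $A$-modules. If $C_{\mathfrak p}$ is exact for every prime $\mathfrak p$ of height $\le r$, then $H^i(C)=0$ for $i\le r$.*

*Proof.* We may assume $C$ is not exact. Let $H^i(C)$ be its first nonzero cohomology module, and let $\mathfrak p$ be a minimal prime in the support of this module. Then $H^i(C_{\mathfrak p})$ is nonzero of finite length, and $m=\operatorname{ht}\mathfrak p>r$ by hypothesis. The ring $A_{\mathfrak p}$ is regular, so its maximal ideal is generated by a regular sequence $x_1,\dots,x_m$. Put $D_s=C_{\mathfrak p}/(x_1,\dots,x_s)C_{\mathfrak p}$.

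We claim that the first nonzero cohomology of $D_s$ lies in degree $i-s$ and has finite length. This holds for $s=0$. Suppose it holds for some $s<m$. By freeness,
$$0\to D_s\xrightarrow{\,x_{s+1}\,}D_s\to D_{s+1}\to0$$
is exact. Hence $D_{s+1}$ has no cohomology below degree $i-s-1$, and $H^{i-s-1}(D_{s+1})$ is the kernel of $x_{s+1}$ on $H^{i-s}(D_s)$. This kernel has finite length. It is nonzero because $x_{s+1}$ acts nilpotently on a module of finite length. This proves the claim.

Since $D_m$ vanishes in negative degrees, $i\ge m>r$. ∎

## 3. Proof of Theorem A

Fix $r\ge0$. A *$q$-chain* is a sequence of faces $\sigma=(F_0\subseteq\dots\subseteq F_q)$, with repetitions allowed. These are the simplices of the nerve of $S$, so they compute its cohomology. As usual, $\partial_i\sigma$ omits $F_i$, and $\partial=\sum_i(-1)^i\partial_i$.

**The complex.** For a closed subgroup $K\subseteq T$, let $C^q(K)$ be the $A$-module of functions $c$ that assign to each $q$-chain $\sigma$ a class
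$$c(\sigma)\in H_T^*(F_0^K),\qquad\text{with } c(\sigma)=0\text{ if }\sigma\text{ lies in }S_r.$$
The differential is
$$(dc)(\sigma)=\sum_i(-1)^i\,c(\partial_i\sigma)\big|_{F_0^K}.$$
Write $C$ for this complex when $K$ is trivial. By Lemma 1, each $C^q$ is a finitely generated free $A$-module.

**Exactness at primes of small height.** Let $\operatorname{ht}\mathfrak p\le r$, and take $K$ from Lemma 2. By Lemma 2(a), restriction gives an isomorphism of complexes $C_{\mathfrak p}\cong C(K)_{\mathfrak p}$. We show that $C(K)$ is contractible.

Let $\sigma=(F_0,\dots,F_q)$ be a chain and $G$ a nonempty connected subset of $F_0^K$. Let $G_i$ be the component of $F_i^K$ containing $G$. Then $G_i\subseteq F_i$, and by Lemma 2(b) the sequence $(G_0,\dots,G_q)$ is a chain in $S_r$. The usual prism operator
$$P_G\,\sigma=\sum_{i=0}^q(-1)^i(G_0,\dots,G_i,F_i,\dots,F_q)$$
satisfies
$$\partial P_G\,\sigma+P_G\,\partial\sigma=\sigma-(G_0,\dots,G_q),\tag{$*$}$$
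since all other terms cancel in pairs, as in [H, proof of Theorem 2.10].

A class on $F_0^K$ can be specified one component at a time. So we define $h\colon C^{q+1}(K)\to C^q(K)$ by
$$(hc)(\sigma)\big|_G=c(P_G\,\sigma)\big|_G\qquad\text{for each component $G$ of }F_0^K,$$
where $c(\,\cdot\,)|_G$ is extended linearly. On $C^0(K)$ put $h=0$. If $\sigma$ lies in $S_r$, so does every term of $P_G\sigma$, so $hc$ vanishes on $S_r$ as required.

For a component $G$ of $F_0^K$, the same formula holds with $\partial_i\sigma$ in place of $\sigma$. For $i>0$ this is the definition. For $i=0$, apply the definition to the component $G_1$ of $F_1^K$ and restrict to $G$, noting that $P_{G_1}\partial_0\sigma=P_G\partial_0\sigma$. Therefore $(*)$ gives, for $c\in C^q(K)$,
$$(hdc+dhc)(\sigma)\big|_G=c(\partial P_G\sigma+P_G\partial\sigma)\big|_G=c(\sigma)\big|_G-c(G_0,\dots,G_q)\big|_G=c(\sigma)\big|_G.$$
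The last equality holds because $(G_0,\dots,G_q)$ lies in $S_r$. Thus $hd+dh=\mathrm{id}$, and $C_{\mathfrak p}$ is exact.

**Part 1.** Lemma 3 now gives $H^q(C)=0$ for $q\le r$. The differential preserves the grading of equivariant cohomology, so the part of $C$ with values in $H_T^0$ is a direct summand, as a complex of vector spaces. Faces are connected, so $H_T^0(F)=\Bbbk$, and this summand is the relative cochain complex $C^*(S,S_r;\Bbbk)$. Since $S$ has a greatest element, it is contractible. Hence
$$\widetilde H^{q-1}(S_r;\Bbbk)\cong H^q(S,S_r;\Bbbk)=0\qquad\text{for }q\le r.$$

**Part 2.** The statement is vacuous if $\operatorname{rk}F=0$. Otherwise, the faces of the $T$-manifold $F$ are the faces of $X$ contained in $F$, so $S_{<F}=S(F)_{\operatorname{rk}F-1}$. By Lemma 1, part 1 applies to $F$.

**Integer coefficients.** Suppose $X$ is orientable and $H^{\rm odd}(X;\mathbb Z)=0$. Then $\dim X$ is even, and Poincaré duality gives $H_{\rm odd}(X;\mathbb Z)=0$. By universal coefficients, $H^*(X;\mathbb Z)$ is torsion-free, so $H^{\rm odd}(X;\Bbbk)=0$ for every field $\Bbbk$. If the stabilizers are connected, parts 1 and 2 therefore hold over every field. The posets are finite, so their reduced integral homology and cohomology vanish in the same ranges. ∎

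## 4. The two definitions of a face agree

Let $X_i$ be the union of the orbits of dimension $\le i$. In [AMS], a face of rank $i$ is the closure in $X/T$ of a component of $(X_i\setminus X_{i-1})/T$, required to contain a fixed point. For completeness, we check that under the hypotheses of Theorem A these are exactly the sets $F/T$ with $F\in S$ of rank $i$.

A point of $X_i\setminus X_{i-1}$ lies in exactly one $F\in S$ of rank $i$, because $T_F$ must be the identity component of its stabilizer. For such an $F$, the set $F\cap X_{i-1}$ is the union of the proper subfaces of $F$. These have codimension at least two, since nontrivial irreducible real representations of a torus are two-dimensional. So $F\setminus X_{i-1}$ is connected and dense in $F$.

The sets $F\setminus X_{i-1}$ are therefore the components of $X_i\setminus X_{i-1}$, and the faces $F$ are their closures. The same holds after dividing by the compact connected group $T$. Finally, each face contains a fixed point, because $\chi(F^T)=\chi(F)>0$ by (F2) and Lemma 1. Thus $S$ is the ranked poset considered in [AMS].
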